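# Certifying hyperentanglement of any dimension in structured quantum light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon pairs entangled in both pulse shape and vector-vortex structure have been demonstrated with Schmidt rank four. We describe an extension of that source to Schmidt rank $2n$ for arbitrarily large $n$, and prove that two-photon interference alone can certify this dimension. With opposite random phase masks on the two photons and one fixed mode mixer, a mean antibunching visibility $\mathcal V$ implies a Schmidt number of at least $2n\mathcal V-2$. The bound holds for arbitrary mixed states, is sharp up to the additive constant, and requires neither mode-resolving detectors nor quantum pulse gates. A visibility of 99% certifies 196 dimensions at $n=100$, whereas the best previous interference method certifies 3 at that visibility, or 12 with assumptions on the source. We also show that three fixed lossless settings are necessary and sufficient in any dimension, and determine their optimal asymptotic visibility threshold, $2\sqrt2/3$. The results are theoretical.

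---

A photon has several degrees of freedom that can each carry entanglement. Using them together, in a hyperentangled state, multiplies the dimension available for communication and information processing [1,2]. That dimension is measured by the Schmidt number $k$, the smallest integer for which the state is a mixture of pure states of Schmidt rank at most $k$ [3].

Graffitti *et al.* [4] produced hyperentanglement between time-frequency modes (TFMs) and vector vortex beams (VVBs), with one qubit in each. They left open the passage to higher dimensions and the measurement of the TFM part. Larger time-frequency and hyperentangled states have since been generated [5–7]. Their dimension can be certified by local measurements [8–12], but these must sort the modes or project onto their superpositions, which for TFMs typically calls for quantum pulse gates [13].

Two-photon interference avoids this requirement, since antibunching witnesses entanglement [14]. The strongest result we know of on its use for certifying dimension is that of Webster *et al.* [15]. They combined two delay-line settings with a semidefinite program on a fixed number of time bins. Visibilities of 99% certified $k\ge3$, or $k\ge12$ under assumptions on the source and its noise.

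Here we show that, at any fixed visibility, interference can certify a Schmidt number proportional to the number of modes, with the best possible constant of proportionality.

We first describe the state. The engineered crystal, Sagnac loop and q-plates of Ref. [4] are kept, and the pump pulse is replaced by a coherent train of $d$ pulses with spacing $\Delta$, as in time-bin sources [16]. Each photon then has a time slot, one of $g$ VVB modes, and a pulse shape within its slot. We call a pair (slot, VVB mode) a *cell*. With $n=dg$ occupied cells, the biphoton is

$$
|\Psi_n\rangle=|\psi^-\rangle_\omega\otimes|\Phi_d\rangle_{\rm slot}\otimes|\Phi_g\rangle_{\rm VVB}=|\psi^-\rangle_\omega\otimes|\Phi_n\rangle, \tag{1}
$$

where $|\psi^-\rangle_\omega$ is the TFM singlet and $|\Phi_n\rangle=n^{-1/2}\sum_j|jj\rangle$. Its Schmidt rank is $2n$. The state of Ref. [4] has $d=1$ and $g=2$. Section 1 of the Supplemental Material bounds the error due to pulse overlap and explains how to obtain $g>2$. This part of the scheme combines known techniques.

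The analysis stage is the new element. In each run we draw independent, uniformly distributed phases $z_j\in\{\pm1,\pm i\}$, one per cell and independently of the source. The signal receives the mask $Z=\sum_jz_jP_j$, where $P_j$ projects onto cell $j$, and the idler receives $Z^\dagger$. The signal then crosses a fixed linear mixer $K$, which may be lossy, and the photons meet at a balanced beam splitter. The only quantity recorded is

$$
\mathcal V=p_{\rm different\ ports}-p_{\rm same\ port},
$$

with probabilities taken per input pair and averaged over the masks. Mode-independent losses can be divided out.

Let $c$ bound the fraction of power that the mixer can transfer from any one cell to any one cell, so that $\|P_jKP_l\|^2\le c$ for all $j,l$. Our main result (Sec. 2) is that every two-photon state of Schmidt number $k$ obeys

$$
|\mathcal V|\le c\,(k+1). \tag{2}
$$

If the mixer leaves pulse shapes unchanged and has a symmetric transfer matrix, $K=\kappa\otimes\mathbb 1_\omega$ with $\kappa_{jl}=\kappa_{lj}$, then antibunching certifies twice as much:

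$$
\mathcal V\le c\left(\frac k2+1\right). \tag{3}
$$

Neither inequality assumes purity, stationarity, a noise model or a finite-dimensional Hilbert space. Equation (2) requires only an intensity calibration of the mixer. Equation (3) captures the additional TFM factor of two although no element addresses the pulse shapes.

The natural mixer is a symmetric unitary with $|\kappa_{jl}|^2=1/n$, such as a discrete Fourier transform, with all other cells blocked. The state (1) then antibunches perfectly for every mask, and Eq. (3) becomes

$$
k\ \ge\ 2n\mathcal V-2. \tag{4}
$$

For each $r\le n$, the state $|\psi^-\rangle_\omega\otimes|\Phi_r\rangle$ has $k=2r$ and $\mathcal V=r/n$. Thus only the additive constant in Eq. (4) could be improved.

The same measurement certifies the hyperentangled structure. Let $F$ be the weight of the state in the subspace spanned by the vectors $|\chi\rangle_\omega\otimes|\Phi_n\rangle$ with $\chi$ antisymmetric. Then

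$$
F\ge\frac{n\mathcal V-1}{n-1},\qquad k\ge2nF. \tag{5}
$$

When $F>1/2$ and $d,g\ge2$, the pulse shapes, time slots and VVB modes are each entangled separately. For the state of Ref. [4], $\mathcal V>7/8$ certifies the full Schmidt number four without tomography.

The mixer can also be passive. A fixed filter with $2d-1$ delays of equal strength gives $k\ge2n-2$ for the ideal state, with a signal $\mathcal V\ge0.08$ that does not decay with $d$ (Sec. 2).

The number of pairs needed is independent of dimension. Each pair contributes a value in $[-1,1]$. By Hoeffding's inequality, after $N$ independent pairs the sample mean exceeds $\mathcal V$ by $\epsilon$ with probability at most $e^{-N\epsilon^2/2}$. With the unitary mixer, 5600 pairs therefore bound $k/2n$ at a statistical cost of 0.05 and with 99.9% confidence, for every $n$. By contrast, a projection onto one mode of each photon succeeds on the state (1) with probability at most $1/2n$.

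For $d=50$ and $g=2$, a visibility of 0.99 gives $k\ge196$. For states entangled only in time bins, as in Ref. [15], Eq. (2) gives $k\ge0.99n-1$ at the same visibility. These figures compare what the inequalities deliver. They do not predict the visibility of our more elaborate apparatus.

The modulation is essential. We prove in Sec. 3 that if all operations are delays and spectral filters, the interference data of any state can be reproduced, to arbitrary accuracy, by a state with $k\le2$. Such schemes can certify more only through additional information about the state, such as the finite time window used in Ref. [15].

Randomness, on the other hand, can be removed. Suppose that one of a few fixed unitaries acts on the $n$ cells of the signal, each giving unit visibility for the state (1), and let $\mathcal V$ be the equally weighted mean visibility. Define the threshold $\lambda$ as the largest $\mathcal V$ attainable with $F=0$. Then

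$$
F\ge\frac{\mathcal V-\lambda}{1-\lambda}, \tag{6}
$$

and again $k\ge2nF$. Section 3 establishes three facts.

1. Two unitary settings never certify $k>2$.
2. For every $n\ge2$, three settings achieve $\lambda\le1-1/1260$. They are the identity, a quadratic phase and a discrete Fourier transform.
3. For $n=4^r$, three explicit settings achieve $\lambda\le2\sqrt2/3\approx0.943$. As $n\to\infty$, no three settings achieve a threshold below $2\sqrt2/3-o(1)$.

The constant in the second statement shows independence of dimension but is too weak for practical use. With the third construction, $\mathcal V=0.99$ gives $F>0.82$. Both use quantum expanders, which Aharonov *et al.* [17] applied to testing maximal entanglement with quantum communication. We adapt the expander constructions of Gross and Eisert [18] and Harrow [19], and the trace bound of Hastings [20], to measurements of exchange symmetry. See also Ref. [21] for recent optimal quantum expanders.

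In summary, spectrally and spatially structured hyperentanglement can be extended to arbitrarily high Schmidt number, and a single mean visibility certifies almost all of it. The method trusts the masks, the mixer and the beam splitter. It also brings the photons together, so it characterises a source and does not replace local tests between distant parties.

Two extensions remain open. One is to certify more than two pulse shapes per cell without acting on them individually. The other is to reach the optimal three-setting threshold with optics as simple as a chirp and a Fourier transform.

---

# Supplemental Material

Section 1 treats the generation of the state. Section 2 derives Eqs. (2)–(5). Section 3 proves the statements about fixed settings.

## 1. Generation of the hyperentangled state

### Pulse shapes and time slots

We use the single-pair Gaussian model of Ref. [4]. One pump pulse generates

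$$
f(\omega_s,\omega_i)\propto(\omega_s-\omega_i)\,e^{-(\omega_s^2+\omega_i^2)/\sigma^2},
$$

which is the singlet of the first two Hermite–Gauss modes $u_0,u_1$. A train of $N_p$ equal pulses multiplies $f$ by $\sum_{t=0}^{N_p-1}e^{i(\omega_s+\omega_i)t\Delta}$. The result is a sum of singlets, the $t$-th being centred in slot $t$.

In the scaled time $x=\sigma\times\text{time}$, the intensities of $u_0$ and $u_1$ are $\varphi(x)$ and $x^2\varphi(x)$, where $\varphi$ is the standard normal density. Put $s=\sigma\Delta/2$. The weights outside the slot satisfy

$$
\varepsilon_0\le e^{-s^2/2},\qquad \varepsilon_1=\varepsilon_0+2s\varphi(s)\le(1+s)e^{-s^2/2}.
$$

The truncated modes remain orthogonal by parity. Truncating both photons to their slot therefore gives an exact singlet, of squared norm $(1-\varepsilon_0)(1-\varepsilon_1)\ge1-\varepsilon$, where $\varepsilon=(2+s)e^{-s^2/2}$. We take $s$ large enough that $\varepsilon<1$.

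Divide the sum of singlets by $\sqrt{N_p}$ and write it as $a+e$, where $a$ collects the truncated terms. Then $a$ is proportional to $|\psi^-\rangle_\omega\otimes|\Phi_{N_p}\rangle$, with $\|a\|^2\ge1-\varepsilon$, and the triangle inequality gives $\|e\|^2\le N_p\varepsilon$. The sine of the angle between $a+e$ and $a$ is at most $\|e\|/\|a\|$, so

$$
\text{infidelity}\le\frac{N_p\,\varepsilon}{1-\varepsilon}. \tag{S1}
$$

For $\sigma\Delta=20$, we have $\varepsilon<10^{-20}$. The certification below does not rely on this model.

### Vector vortex modes

The Sagnac loop and wave plates supply the independent factor $(|HH\rangle+|VV\rangle)/\sqrt2$. The q-plates map $H$ and $V$ to the radial and azimuthal modes [4]. This gives Eq. (1) with $g=2$ and $d=N_p$.

For $g=2L$, take $N_p=Ld$. In each arm, a switch sends the $\ell$-th block of $d$ slots into path $\ell$, and delays bring the blocks into coincidence. A q-plate of charge $\ell/2$ in path $\ell$ converts $H,V$ into two orthogonal VVB modes with orbital angular momentum $\pm\ell$. Different paths now carry orthogonal modes, and an angular-momentum sorter run backwards combines them. This is the same isometry on both photons, and it maps $|\Phi_{Ld}\rangle\otimes|\Phi_2\rangle$ to $|\Phi_d\rangle\otimes|\Phi_{2L}\rangle$.

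## 2. Two-photon interference with random masks

### The averaged observable

Let $S$ exchange the states of the two photons. A balanced beam splitter sends the $S=+1$ component to the same port and the $S=-1$ component to different ports. Local operations $A\otimes B$ therefore give

$$
\mathcal V=-\mathrm{Tr}\big[\rho\,(A\otimes B)^\dagger S(A\otimes B)\big].
$$

For $A=KZ$ and $B=Z^\dagger$, the operator in this expression is

$$
(Z^\dagger\otimes Z)\,R\,(Z\otimes Z^\dagger),\qquad R=(K^\dagger\otimes K)S.
$$

Write $P_{jl}=P_j\otimes P_l$. The block $P_{jl}RP_{j'l'}$ acquires the factor $\bar z_jz_lz_{j'}\bar z_{l'}$. Its mean is 1 if $j=l$ and $j'=l'$, or if $j=j'$ and $l=l'$. Otherwise its mean is zero. Hence $\mathcal V=-\mathrm{Tr}\,\rho W$, where

$$
W=\sum_{j,l}P_{jj}RP_{ll}+\sum_{j\ne l}P_{jl}RP_{jl}. \tag{S2}
$$

Since $SP_{jl}=P_{lj}S$, the blocks are

$$
P_{jj}RP_{ll}=(P_jK^\dagger P_l\otimes P_jKP_l)S,\qquad
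P_{jl}RP_{jl}=(P_jK^\dagger P_l\otimes P_lKP_j)S. \tag{S3}
$$

Each has norm at most $c$. The second sum in Eq. (S2) is block diagonal, so its norm is also at most $c$.

### Arbitrary mixers

By linearity it suffices to treat a unit vector $\psi$ of Schmidt rank at most $k$. Let $M$ be its coefficient matrix in a basis adapted to the cells. Its trace norm satisfies $\|M\|_1\le\sqrt k$.

The vector $\psi_j=P_{jj}\psi$ has coefficient matrix $P_jMP_j$. Discarding off-diagonal blocks cannot increase the trace norm, so

$$
\sum_j\|\psi_j\|\le\Sigma:=\sum_j\|P_jMP_j\|_1\le\sqrt k. \tag{S4}
$$

The first sum in Eq. (S2) thus contributes at most $c(\sum_j\|\psi_j\|)^2\le ck$ in modulus. The second contributes at most $c$. This proves Eq. (2). Equation (S4) also guarantees convergence when there are infinitely many cells. For cells containing a single mode, it is closely related to the coherence witness of Ref. [15].

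### Symmetric mixers and the factor of two

Let $K=\kappa\otimes\mathbb 1_\omega$ with $\kappa$ symmetric, so that $|\kappa_{jl}|^2\le c$. Write $S_\omega$ for the exchange of pulse shapes. Equations (S2) and (S3) give

$$
W=\Big[\sum_{j,l}|\kappa_{jl}|^2\,|jj\rangle\langle ll|+\sum_{j\ne l}|\kappa_{jl}|^2\,|jl\rangle\langle jl|\Big]\otimes S_\omega. \tag{S5}
$$

Regard each $\psi_j$ as a vector in the two-photon pulse-shape space. Its Schmidt decomposition is $\psi_j=\sum_{a\in I_j}p_a\,x_a\otimes y_a$, with $p_a\ge0$, unit vectors $x_a,y_a$, and disjoint index sets $I_j$. Summing over all cells gives $\sum_ap_a=\Sigma$. Define

$$
b_{aa'}=-\mathrm{Re}\,\langle x_a|y_{a'}\rangle\langle y_a|x_{a'}\rangle .
$$

Since $0\le|\kappa_{jl}|^2\le c$, the first sum in Eq. (S5) contributes to $\mathcal V$ at most

$$
c\sum_{a,a'}p_ap_{a'}\max(b_{aa'},0)=\frac c2\sum_{a,a'}p_ap_{a'}\big(|b_{aa'}|+b_{aa'}\big). \tag{S6}
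$$

Introduce

$$
\rho_x=\sum_ap_a|x_a\rangle\langle x_a|,\qquad \rho_y=\sum_ap_a|y_a\rangle\langle y_a|,\qquad \phi=\sum_ap_a\,x_a\otimes y_a .
$$

Both $\rho_x$ and $\rho_y$ have trace $\Sigma$. From $2|b_{aa'}|\le|\langle x_a|y_{a'}\rangle|^2+|\langle y_a|x_{a'}\rangle|^2$ we obtain

$$
\sum_{a,a'}p_ap_{a'}|b_{aa'}|\le\mathrm{Tr}\,\rho_x\rho_y. \tag{S7}
$$

Next expand $\phi$ in an eigenbasis of $\rho_x$, used for both photons. The Cauchy–Schwarz inequality gives $|\phi_{\mu\nu}|^2\le(\rho_x)_{\mu\mu}(\rho_y)_{\nu\nu}$. Therefore

$$
\begin{aligned}
\sum_{a,a'}p_ap_{a'}b_{aa'}
&=-\sum_{\mu,\nu}\bar\phi_{\mu\nu}\phi_{\nu\mu}
\le\sum_{\mu\ne\nu}|\phi_{\mu\nu}|^2\\
&\le\sum_{\mu\ne\nu}(\rho_x)_{\mu\mu}(\rho_y)_{\nu\nu}
=\Sigma^2-\mathrm{Tr}\,\rho_x\rho_y .
\end{aligned} \tag{S8}
$$

The first inequality drops the nonpositive terms with $\mu=\nu$ and applies $2|uv|\le|u|^2+|v|^2$ to the rest.

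Adding Eqs. (S7) and (S8) bounds Eq. (S6) by $c\Sigma^2/2\le ck/2$. The second sum in Eq. (S5) adds at most $c$. This proves Eq. (3).

For the state $|\psi^-\rangle_\omega\otimes|\Phi_r\rangle$, Eq. (S5) gives

$$
\mathcal V=\frac1r\sum_{j,l=1}^{r}|\kappa_{jl}|^2. \tag{S9}
$$

This equals $r/n$ for the unitary mixer, which proves the sharpness stated after Eq. (4).

### Fidelity

For the unitary mixer, the bracket in Eq. (S5) is

$$
|\Phi_n\rangle\langle\Phi_n|+\frac1n\sum_{j\ne l}|jl\rangle\langle jl|,
$$

with the sum running over the $n$ cells. Thus $-W$ equals 1 on the subspace that defines $F$, and is at most $1/n$ on its orthogonal complement. It follows that $\mathcal V\le F+(1-F)/n$, which is the first part of Eq. (5).

The nonzero singular values of an antisymmetric matrix occur in pairs. Every Schmidt coefficient of a normalised $\chi\otimes\Phi_n$ with $\chi$ antisymmetric is therefore at most $(2n)^{-1/2}$. Its overlap with $\psi$ is at most $\|M\|_1/\sqrt{2n}\le\sqrt{k/2n}$. Maximising over $\chi$ gives $F\le k/2n$, which extends to mixtures by linearity.

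Finally, the reduced slot and VVB states have fidelity at least $F$ with $\Phi_d$ and $\Phi_g$, respectively. The reduced pulse-shape state has antisymmetric weight at least $F$. For $d,g\ge2$, none of these three quantities exceeds $1/2$ for a separable state.

### A passive mixer

Let $d\ge2$ be a power of two. The Rudin–Shapiro signs $r_0=1,r_1,\dots,r_{d-1}$ satisfy $|\sum_mr_me^{im\theta}|\le\sqrt{2d}$ for all $\theta$ [22]. With $T$ the delay by one slot and $H_g$ the Fourier matrix on the VVB modes, set

$$
\kappa=\gamma\sum_{|m|<d}r_{|m|}T^m\otimes H_g,\qquad\gamma=\frac1{2\sqrt{2d}+1}.
$$

The transfer function of the temporal part has modulus at most one, so it is a passive filter. Negative delays are realised by delaying the idler. The matrix $\kappa$ is symmetric, and $c=\gamma^2/g$.

Every pair of occupied cells has $|\kappa_{jl}|^2=c$. For the state (1), Eq. (S9) then gives

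$$
\mathcal V=nc=d\gamma^2\ge\frac2{25},
$$

and Eq. (3) gives $k\ge2n-2$.

## 3. Two-photon interference with fixed settings

### Commuting operations and two settings

Suppose that all the operations $A$ and $B$ used in an experiment are diagonal in one orthonormal basis $\{e_\mu\}$. Both $(A\otimes B)^\dagger S(A\otimes B)$ and $(A\otimes B)^\dagger(A\otimes B)$ then preserve each of the mutually orthogonal spaces

$$
\mathrm{span}\{e_\mu\otimes e_\nu,\ e_\nu\otimes e_\mu\}.
$$

Removing the coherences of $\rho$ between these spaces changes no bunching or antibunching probability. Every vector in one such space has Schmidt rank at most two, so the resulting state has $k\le2$.

A finite family of bounded spectral filters, including delays, can be approximated uniformly by functions that are constant on the sets of a common partition. These are diagonal in a common basis, so the conclusion holds to arbitrary accuracy.

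A unitary setting $A\otimes B$ measures $(U^\dagger\otimes U)S$ with $U=B^\dagger A$. Given two such settings, absorb the first into the state, which does not change $k$. The settings become $\mathbb 1$ and a single unitary, and these are simultaneously diagonal. This proves statement 1.

### The threshold

Identify a two-photon vector on the $n$ cells with its coefficient matrix $M$, using the Hilbert–Schmidt norm. Then $\Phi_n$ corresponds to a multiple of the identity, and its orthogonal complement to the traceless matrices.

A unitary $U_i$ on the signal gives perfect antibunching or bunching for the state (1) exactly when $U_i^T=s_iU_i$, with $s_i=+1$ or $-1$, respectively. We count its visibility with the sign $s_i$. The corresponding cell observable is the Hermitian involution

$$
R_i=s_i(U_i^\dagger\otimes U_i)S:\quad M\mapsto U_i^\dagger M^TU_i. \tag{S10}
$$

With $\overline R=(R_1+R_2+R_3)/3$, the mean visibility is $\mathcal V=-\mathrm{Tr}\,\rho(\overline R\otimes S_\omega)$. Since $S_\omega$ has both eigenvalues $\pm1$, the threshold $\lambda$ equals the norm of $\overline R$ on traceless matrices. It follows that $\mathcal V\le F+\lambda(1-F)$, which is Eq. (6).

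### Three settings in every dimension

Write $\zeta^x=e^{2\pi ix/n}$ and index the cells by $j=0,\dots,n-1$. The settings are the symmetric unitaries

$$
\mathbb 1,\qquad C=\mathrm{diag}\big(\zeta^{j^2/2}\big),\qquad G_{jl}=n^{-1/2}\zeta^{(j+1/2)(l+1/2)}.
$$

Let $M$ be traceless with unit norm, put $N=M^T$, and define $\delta(U)=\|UNU^\dagger-N\|$. This function is subadditive under products and is unchanged by inversion or an overall phase. Set $a=\delta(C)$ and $b=\delta(G)$.

Any three unit vectors obey $9-\|x_1+x_2+x_3\|^2=\sum_{i<j}\|x_i-x_j\|^2$. Taking $x_i=R_iM$ gives

$$
9\big(1-\|\overline RM\|^2\big)\ge a^2+b^2. \tag{S11}
$$

Let $D=\mathrm{diag}(\zeta^j)$ and $Q=C^2$. A geometric sum shows that $-G^2$ is the reversal $j\mapsto n-1-j$. Hence $G^4=\mathbb 1$ and $G^2CG^{-2}\propto CD$. The four unitaries

$$
Q=C^2,\qquad GQG^\dagger,\qquad QD\propto CG^2CG^{-2},\qquad GQDG^\dagger\propto GCG^2CG
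$$

therefore have $\delta$ at most $2a$, $2a+2b$, $2a+4b$ and $2a+4b$, respectively. Summing over these four,

$$
\sum\delta^2\le16a^2+40ab+36b^2\le49(a^2+b^2). \tag{S12}
$$

For a lower bound, put $X=GDG^\dagger$. This is the cyclic shift $|l\rangle\mapsto|l-1\rangle$ with phases. The matrices $E_{\alpha\beta}=X^\alpha D^\beta/\sqrt n$, for $(\alpha,\beta)\in\mathbb Z_n^2$, form an orthonormal basis and satisfy

$$
DE_{\alpha\beta}D^\dagger=\zeta^{-\alpha}E_{\alpha\beta},\qquad
QE_{\alpha\beta}Q^\dagger\propto E_{\alpha,\beta-2\alpha},\qquad
GE_{\alpha\beta}G^\dagger\propto E_{\beta,-\alpha},
$$

where the proportionality factors are phases.

Let $h(\alpha,\beta)=|\langle E_{\alpha\beta},N\rangle|$, so that $h(0,0)=0$ and $\sum h^2=1$. Group $Q$ with $QD$, and likewise their conjugates by $G$. Using $|1+\zeta^\alpha|=2|\cos(\pi\alpha/n)|$, the sum over the four unitaries obeys

$$
\Big|\sum_U\langle N,UNU^\dagger\rangle\Big|\le\sum_{\alpha,\beta}2h(\alpha,\beta)\Big[h(\alpha,\beta-2\alpha)\Big|\cos\frac{\pi\alpha}n\Big|+h(\alpha-2\beta,\beta)\Big|\cos\frac{\pi\beta}n\Big|\Big]. \tag{S13}
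$$

We now use the inequality proved in the analysis of the Margulis expander in Sec. 8 of Ref. [23]. For every $n$ and every nonnegative $h$ on $\mathbb Z_n^2$ with $h(0,0)=0$, the right-hand side of Eq. (S13) is at most $3.65\sum h^2$.

Thus $\sum\delta^2\ge8-7.3=0.7$. Equation (S12) gives $a^2+b^2\ge1/70$, and Eq. (S11) gives $\lambda^2\le1-1/630$. This implies statement 2.

### The optimal threshold

Let $n=4^r$. Morgenstern [24, Theorem 5.13, with $q=2$] gives three explicit generators of $\mathrm{PSL}_2(\mathbb F_n)$ whose Cayley graph is a nonbipartite Ramanujan graph. That is, every adjacency eigenvalue other than that of the constant function has modulus at most $2\sqrt2$. The generators have the form $\left(\begin{smallmatrix}1&\beta\\ \beta'&1\end{smallmatrix}\right)$, so in characteristic two they are involutions.

The group acts doubly transitively on the $n+1$ points of the projective line. Its action $\pi$ on vectors with zero sum is therefore a real orthogonal representation of dimension $n$ that is irreducible over $\mathbb C$. Let $U_1,U_2,U_3$ be the images of the generators in a real orthonormal basis. They are orthogonal involutions and hence symmetric, and

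$$
\overline R=\tfrac13\sum_i(U_i\otimes U_i)\,S.
$$

By Schur's lemma, $\Phi_n$ spans the invariant vectors of $\pi\otimes\pi$. Every other irreducible component is nontrivial, and so occurs in the regular representation orthogonally to the constants. The sum $\sum_iU_i\otimes U_i$ therefore has norm at most $2\sqrt2$ on $\Phi_n^\perp$. Since $S$ is unitary and preserves $\Phi_n^\perp$, we obtain $\lambda\le2\sqrt2/3$.

For the converse, take any three settings of the form (S10). A product of an even number of the $R_i$ acts as $M\mapsto YMY^\dagger$ for some unitary $Y$. Its trace is $|\mathrm{Tr}\,Y|^2\ge0$, and it equals $n^2$ whenever the product cancels completely using $R_i^2=\mathbb 1$.

Among products of length $2m$, the fraction that cancel is the return probability $w_{2m}$ of simple random walk on the 3-regular tree. Hence

$$
1+(n^2-1)\lambda^{2m}\ge\mathrm{Tr}\,\overline R^{\,2m}\ge n^2w_{2m},
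$$

so that $\lambda^{2m}\ge w_{2m}-n^{-2}$. Kesten's theorem gives $w_{2m}^{1/2m}\to2\sqrt2/3$ [25]. Letting first $n\to\infty$ and then $m\to\infty$ yields $\liminf\lambda\ge2\sqrt2/3$, which completes the proof of statement 3.
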